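\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Ga}{\Gamma}
\newcommand{\ep}{\varepsilon}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\pd}{\operatorname{P-dim}}

\title{Existence of densities and packing dimension of\\ $p$-harmonic measures in arbitrary open sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\mu$ be the measure associated with a positive $p$-harmonic function which vanishes on a portion of the boundary of an arbitrary open set in $\R^n$. For $p>n$ we prove that $\mu(B(x,r))/r^{n-1}$ has a limit in $(0,\infty]$ as $r\to0$, for $\mu$ almost every $x$. Hence $\mu$ lives on a set of $\sigma$-finite $(n-1)$-dimensional packing measure, and its absolutely continuous part is equivalent to $H^{n-1}$ on the cone points. If the boundary is uniformly non-flat, the packing dimension of $\mu$ is less than $n-1$. The range $p>n$ is sharp: the largest packing dimension of a $p$-harmonic measure is $n-1$ when $p>n$, and $n$ when $1<p\le n$.
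\end{abstract}

\section{Introduction}

Throughout, $n\ge2$, $B(x,r)$ is the open ball in $\R^n$ with center $x$ and radius $r$, and $t^\pm=\max(\pm t,0)$. Hausdorff measure $H^{n-1}$ is normalized to agree with area, and $\omega$ is the volume of the unit ball of $\R^{n-1}$.

Let $O\subset\R^n$ be open, let $B_0$ be a ball centered on $\partial O$, and write $\Ga=\partial O\cap B_0$. Given $1<p<\infty$, let $u$ be a positive weak solution of $\dv(|\nabla u|^{p-2}\nabla u)=0$ in $O\cap B_0$, with zero Sobolev boundary values on $\Ga$. Extended by zero, $u$ is a subsolution in $B_0$. Its \emph{$p$-harmonic measure} is the Radon measure $\mu$ on $\Ga$ for which
\begin{equation}\label{mu}
\int|\nabla u|^{p-2}\nabla u\cdot\nabla\phi\,dx=-\int\phi\,d\mu,\qquad \phi\in C_0^\infty(B_0)
\end{equation}
(see \cite[Chapter 21]{HKM}). Put
\[
\theta(x,r)=\frac{\mu(B(x,r))}{r^{n-1}}.
\]
Akman, Lewis and Vogel \cite{ALV} proved that for $p>n$ the measure $\mu$ lives on a set of $\sigma$-finite $H^{n-1}$ measure. Equivalently, $\limsup_{r\to0}\theta(x,r)>0$ almost everywhere. This gives information along some sequence of radii. Our main theorem describes all small radii, again with no hypothesis on $O$.

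\begin{theorem}\label{T1}
Let $p>n$. For $\mu$ almost every $x$ the limit $\theta(x)=\lim_{r\to0}\theta(x,r)$ exists, and
\[
0<\theta(x)\le\infty .
\]
At $\mu$ almost every $x$ with $\theta(x)<\infty$ there are a unit vector $e$ and numbers $a_1>0$, $a_2\ge0$ such that
\begin{equation}\label{exp}
u(x+y)=a_1(y\cdot e)^++a_2(y\cdot e)^-+o(|y|),\qquad \theta(x)=\omega\,(a_1^{p-1}+a_2^{p-1}).
\end{equation}
\end{theorem}

For packing measure and packing dimension see \cite{Mat}. We write $\pd\mu$ for the infimum of the packing dimensions of the Borel sets which carry $\mu$. A point of $\Ga$ is a \emph{cone point} if it is the vertex of an open truncated circular cone contained in $O$.

\begin{corollary}\label{C1}
Let $p>n$, and let $\mathcal C$ be the set of cone points.
\begin{itemize}
\item[(a)] $\mu$ is carried by a set of $\sigma$-finite $(n-1)$-dimensional packing measure. In particular $\pd\mu\le n-1$.
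\item[(b)] We have $0<\theta<\infty$ at $H^{n-1}$ almost every point of $\mathcal C$, and
\[
\mu=\omega^{-1}\theta\,H^{n-1}|_{\mathcal C}+\mu_s ,
\]
where $\mu_s$ is carried by the $H^{n-1}$ null set $\{\theta=\infty\}$. Thus $\mu\perp H^{n-1}$ if and only if $H^{n-1}(\mathcal C)=0$.
\end{itemize}
\end{corollary}

The positivity of $\theta$ comes from a scale invariant estimate.

\begin{theorem}\label{T2}
Let $p>n$ and $0<\gamma<\frac{p-n}{(n-1)(p-1)}$. If $x_0\in\Ga$, $\bar B(x_0,32R)\subset B_0$ and $\ep>0$, then
\[
\mu\Big(\Big\{x\in B(x_0,R):\ \inf_{0<r\le R}\theta(x,r)<\ep\,\theta(x_0,32R)\Big\}\Big)\le c(p,n,\gamma)\,\ep^\gamma\,\mu(B(x_0,32R)).
\]
\end{theorem}

For $x\in\partial O$ and $0<\eta<1$, call $O$ \emph{$\eta$-flat in $B(x,r)$} if there is a unit vector $e$ with two properties. Every $y\in B(x,r)$ with $(y-x)\cdot e>\eta r$ lies in $O$, and every $y\in B(x,r)$ with $(y-x)\cdot e=0$ lies within $\eta r$ of $\partial O$.

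\begin{theorem}\label{T3}
Let $p>n$. Suppose that $O$ is not $\eta$-flat in any ball $B(x,r)\subset B_0$ with $x\in\Ga$. Then $\pd\mu\le n-1-\sigma$, where $\sigma=\sigma(p,n,\eta)>0$.
\end{theorem}

The first conclusion of Theorem \ref{T1} fails as badly as possible for every other $p$.

\begin{theorem}\label{T4}
For $1<p\le n$ there are a domain $O$ and a function $u$ as above, with $\mu\ne0$, such that every Borel set of positive $\mu$ measure has packing dimension $n$.
\end{theorem}

Taking also a half-space into account, we obtain for all $n\ge 2$
\[
\max_{O,\,u}\ \pd\mu=\begin{cases}n-1,&p>n,\\ n,&1<p\le n.\end{cases}
\]

We now recall earlier work. Planar harmonic measure has Hausdorff dimension one in simply connected domains (Makarov \cite{Mak}) and at most one in general (Jones and Wolff \cite{JW}). Wolff \cite{W93} showed that it lives on a set of $\sigma$-finite length. Nevertheless its density need not exist: on the von Koch curve it oscillates between $0$ and $\infty$ almost everywhere (see \cite{GM}). In space, Bourgain \cite{Bou} proved that the Hausdorff dimension is less than $n$, and Wolff \cite{W95} that it can exceed $n-1$. Badger and Jain \cite{BJ} have recently bounded it by $n-1+e^{-2}$; they also describe an independent proof of this bound by Colbrook and Sadeghi. In contrast, Guill\'en-Mola \cite{Gui} has shown that the packing dimension of harmonic measure can equal $n$. This is the case $p=2$ of Theorem \ref{T4}.

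For $p\ne2$, simply connected planar domains were studied in \cite{BL,LNP,L15}. Lewis, Nystr\"om and Vogel \cite{LNV} proved $\sigma$-finiteness for $p\ge n$ in sufficiently flat Reifenberg domains. They also showed that sufficiently flat Wolff snowflakes then have Hausdorff dimension below $n-1$. For $p>n$, Theorem \ref{T3} gives this drop for every uniformly non-flat boundary. The flatness assumption in the $\sigma$-finiteness theorem was removed in \cite{ALV}, with a fatness hypothesis when $p=n$, and \cite{ALV17} treats more general equations. Corollary \ref{C1}(b) is an analogue, for arbitrary open sets, of the description of harmonic measure in simply connected domains due to McMillan, Makarov and Pommerenke (see \cite{GM}). Compare also the rectifiability theorem for harmonic measure in \cite{AHM}. We know of no earlier result on lower densities or packing dimension of $p$-harmonic measure in arbitrary open sets.

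Our starting point is the computation in \cite{LNP,LNV,ALV} which shows that $\log|\nabla u|$ is a subsolution of the linearized equation when $p\ge n$. For $p>n$ there is room to spare, and a small negative power of $|\nabla u|$ is a supersolution. The proof in \cite{ALV} modifies the domain, and so controls a fixed fraction of $\mu$ at a time. We keep the domain fixed. From $u$ and the supersolution we build a vector field whose divergence is a positive measure in all of $B_0$, across the boundary and the critical set. This measure has small total mass, but it dominates $\mu$ on doubling balls of low density. A covering argument gives Theorem \ref{T2}, and differentiation with respect to $\mu$ gives Theorem \ref{T1}. We select doubling balls as in \cite{ALV}. The use of second derivative estimates to detect flatness goes back to \cite{LV,HLMN}.

Section \ref{S2} contains the estimates for $p$-harmonic functions that we need. The theorems are proved in Section \ref{S3}, and Section \ref{S4} lists some questions that are not answered here.

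\section{Basic Estimates for $p$-Harmonic Functions}\label{S2}

Until Section \ref{S35} we assume $p>n$. Fix
\[
0<\beta<\beta_0=\frac{p-n}{n-1},\qquad \gamma=\frac{\beta}{p-1},\qquad q=p-1-\beta=(1-\gamma)(p-1).
\]
Note that $\beta<p-2$. Constants $c\ge1$ depend only on $p,n,\beta$.

Call a function \emph{admissible} in an open set if it is nonnegative, continuous, locally in $W^{1,p}$, and $p$-harmonic where it is positive. Since $p>n$, our $u$ is admissible in $B_0$ and $\{u>0\}=O\cap B_0$. Admissible functions are subsolutions. They are locally $C^{1,\alpha}$ on their positivity set, and smooth there wherever the gradient is nonzero \cite{L83,Tol}. Write
\[
G=|\nabla u|,\qquad X=G^{p-2}\nabla u,\qquad S(x,r)=\frac1r\sup_{B(x,r)}u .
\]
Integrals involving $D^2u$ are taken over $\{u>0,\ G>0\}$.

\begin{lemma}\label{L1}
If $\bar B(x,2r)\subset B_0$, then
\begin{equation}\label{cac}
\int_{B(x,r)}G^s\,dy\le c\,r^nS(x,2r)^s,\qquad 0<s\le p .
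\end{equation}
If moreover $x\in\Ga$, then
\begin{equation}\label{cmp}
\theta(x,r)\le c\,S(x,2r)^{p-1},\qquad S(x,r)^{p-1}\le c\,\theta(x,2r).
\end{equation}
\end{lemma}

\begin{proof}
Caccioppoli's inequality for subsolutions and H\"older's inequality give \eqref{cac} and, with \eqref{mu}, the first part of \eqref{cmp}. The second part is due to Kilpel\"ainen and Zhong \cite{KZ}, and for $p>n$ the proof is short. Let $h\ge u$ be $p$-harmonic in $B(x,2r)$ with the boundary values of $u$. Testing both equations with $h-u$ gives $\int|\nabla(h-u)|^p\le c\int(h-u)\,d\mu$. By Morrey's inequality, $\sup(h-u)^{p-1}\le c\,r^{p-n}\mu(B(x,2r))$. As $u(x)=0$, this bounds $h(x)$. Now apply Harnack's inequality to $h$.
\end{proof}

\begin{lemma}\label{L2}
A locally bounded sequence of admissible functions $u_j$ has a subsequence converging locally uniformly to an admissible function $U$. The convergence is locally $C^1$ in $\{U>0\}$ and locally $C^2$ in $\{U>0,\nabla U\ne0\}$. Moreover $\nabla u_j\to\nabla U$ in $L^{p-1}_{loc}$, so the associated measures converge weakly.
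\end{lemma}

\begin{proof}
The first two sentences follow from \eqref{cac}, Morrey's inequality, and interior $C^{1,\alpha}$ and Schauder estimates. For $0\le\phi\in C_0^\infty$ and $\delta>0$, test \eqref{mu} with $\phi\min(u_j,\delta)$. This gives
\[
\int_{\{u_j<\delta\}}\phi|\nabla u_j|^p\le\delta\int|\nabla u_j|^{p-1}|\nabla\phi| .
\]
Hence $\nabla u_j\to0=\nabla U$ locally in measure on $\{U=0\}$. The gradients therefore converge locally in measure everywhere, and they are bounded in $L^p_{loc}$.
\end{proof}

\begin{lemma}\label{L3}
Let $D$ be a ball or $\R^n$. Let $U$ be admissible in $D$ and vanish at some point, and suppose that $D^2U=0$ on $\{U>0,\nabla U\ne0\}$. Then each component of $\{U>0\}$ has the form $D\cap\{\ell>0\}$, where $\ell$ is a nonconstant affine function and $U=\ell$ on the component.
\end{lemma}

\begin{proof}
On a component $W$ the gradient is continuous, and it is locally constant where it is nonzero. So it is constant, and $U=\ell$ on $W$ for an affine $\ell$. The set $\partial W\cap D$ is nonempty and $\ell=0$ there. Thus $\ell$ is nonconstant, and $W$ is open and closed in the convex set $D\cap\{\ell>0\}$.
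\end{proof}

On $\{u>0,G>0\}$ put
\[
b=G^{p-2}I+(p-2)G^{p-4}\nabla u\otimes\nabla u,\qquad L=\dv(b\nabla\,\cdot\,),\qquad v=\log G,\qquad Q=b\nabla v\cdot\nabla v .
\]
Then $b\nabla u=(p-1)X$, and $Lu_{x_k}=0$ for each $k$. We claim that
\begin{equation}\label{key}
Lv-\beta Q\ge c^{-1}G^{p-4}|D^2u|^2 .
\end{equation}
Rotate so that $\nabla u=Ge_1$ at the point considered, and set $T=\sum_{i,k\ge2}u_{x_ix_k}^2$ and $W=\sum_{k\ge2}u_{x_1x_k}^2$. Then
\[
Q=G^{p-4}\big((p-1)u_{x_1x_1}^2+W\big),\qquad Lv=G^{-2}\sum_k b\nabla u_{x_k}\cdot\nabla u_{x_k}-2Q .
\]
It follows, as in \cite[Section 2]{ALV}, that
\[
Lv-\beta Q=G^{p-4}\big(T-(1+\beta)(p-1)u_{x_1x_1}^2+(p-2-\beta)W\big).
\]
The equation reads $(p-1)u_{x_1x_1}=-\sum_{k\ge2}u_{x_kx_k}$. By the Cauchy--Schwarz inequality, $T\ge(1+\beta_0)(p-1)u_{x_1x_1}^2$. Since $\beta<\beta_0\le p-2$, this proves \eqref{key}.

For $j=1,2,\dots$ let $\chi_j$ be smooth and nondecreasing on $\R$, with $\chi_j=0$ on $(-\infty,-j]$, $\chi_j=1$ on $[1-j,\infty)$ and $\chi_j'\le2$. Interior estimates of the following type appear in \cite{Sar}.

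\begin{lemma}\label{L4}
If $0\le s\le\beta$ and $\bar B(x,4r)\subset B_0$, then
\[
\int_{B(x,r)}u^2G^{p-4-s}|D^2u|^2\,dy\le c\,r^nS(x,4r)^{p-s}.
\]
\end{lemma}

\begin{proof}
Let $\zeta\in C_0^\infty(B(x,2r))$ equal $1$ on $B(x,r)$, with $0\le\zeta\le1$ and $|\nabla\zeta|\le c/r$. Let $\phi=\zeta(u-t)^+$ with $t>0$. The function $\chi_j(v)G^{-s}\phi^2$ has compact support in $\{u>0,G>0\}$. Multiply $Lv$ by it, integrate by parts, and discard the term containing $\chi_j'\ge0$:
\[
\int\chi_j(v)G^{-s}\phi^2(Lv-sQ)\le c\int\chi_j(v)G^{p-3-s}|D^2u|\,\phi\,|\nabla\phi| .
\]
By \eqref{key} and the Cauchy--Schwarz inequality,
\[
\int\chi_j(v)\phi^2G^{p-4-s}|D^2u|^2\le c\int G^{p-2-s}|\nabla\phi|^2\le c\int_{B(x,2r)}\big(G^{p-s}+r^{-2}u^2G^{p-2-s}\big).
\]
Use \eqref{cac}, and let $j\to\infty$ and $t\to0$.
\end{proof}

\section{Proofs of the Theorems}\label{S3}

\subsection{A family of positive measures}

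For $g>0$ put
\[
F_g(t)=\Big(1+\frac{t^2}{g^2}\Big)^{-\beta/2},\qquad \psi=F_g(G),\qquad \tau=\frac{G^2}{G^2+g^2}.
\]
Define
\[
Z=\psi X-\frac{u}{p-1}\,b\nabla\psi\quad\text{on }\{u>0,G>0\},
\]
and $Z=0$ elsewhere in $B_0$. Since $\nabla\psi=-\beta\psi\tau\nabla v$,
\begin{equation}\label{Zb}
|Z-\psi X|\le c\,u\,\psi\,\tau\,G^{p-3}|D^2u| .
\end{equation}

\begin{proposition}\label{P}
The field $Z$ is locally integrable, and $\nu_g=\dv Z$ is a positive Radon measure in $B_0$ with
\begin{equation}\label{low}
d\nu_g\ge c^{-1}u\,\psi\,\tau\,G^{p-4}|D^2u|^2\,dy .
\end{equation}
If $x\in\Ga$ and $\bar B(x,8r)\subset B_0$, then the following hold.
\begin{itemize}
\item[(a)] $\nu_g(B(x,r/2))\le c\,g^\beta S(x,4r)^q\,r^{n-1}\le c^2g^\beta\,\theta(x,8r)^{1-\gamma}\,r^{n-1}$.
\item[(b)] There is $c_*=c_*(p,n,\beta)$ such that, if
\begin{equation}\label{dbl}
\mu(B(x,8r))\le16^{n+1}\mu(B(x,r/2))
\end{equation}
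and $g\ge c_*\theta(x,8r)^{1/(p-1)}$, then $\mu(B(x,8r))\le c\,\nu_g(B(x,r))$.
\end{itemize}
\end{proposition}

\begin{proof}
Let $\bar B(x,4r)\subset B_0$ and $S=S(x,4r)$. By the Cauchy--Schwarz inequality, Lemma \ref{L4} and \eqref{cac},
\[
\int_{B(x,r)}uG^{p-3-\beta}|D^2u|\le\Big(\int_{B(x,r)}u^2G^{p-4-\beta}|D^2u|^2\Big)^{1/2}\Big(\int_{B(x,r)}G^{p-2-\beta}\Big)^{1/2}\le c\,r^nS^q .
\]
In the same way, $\int_{B(x,r)}uG^{p-2}|D^2u|\le c\,r^nS^p$. We have
\[
\psi\le\min\{1,(g/G)^\beta\},\qquad \tau\le\min\{1,G/g\},\qquad 1-\psi\le c\,G/g .
\]
So \eqref{Zb} and \eqref{cac} give
\begin{equation}\label{ZL1}
\int_{B(x,r)}\big(|\psi X|+|Z-\psi X|\big)\le c\,g^\beta r^nS^q,\qquad \int_{B(x,r)}|Z-X|\le c\,g^{-1}r^nS^p .
\end{equation}
In particular $Z\in L^1_{loc}(B_0)$.

As a function of $v$, $\psi$ has first derivative $-\beta\psi\tau$. Its second derivative is $\beta^2\psi\tau^2-2\beta\psi\tau(1-\tau)\le\beta^2\psi\tau$. Hence \eqref{key} yields
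\begin{equation}\label{sup}
-L\psi\ge\beta\psi\tau(Lv-\beta Q)\ge c^{-1}\psi\,\tau\,G^{p-4}|D^2u|^2 .
\end{equation}
For $t>0$ choose a smooth convex function $k$, with $k=0$ on $(-\infty,t]$ and $k'=1$ on $[2t,\infty)$. Put
\[
Z_t=k'(u)\psi X-\frac{k(u)}{p-1}\,b\nabla\psi .
\]
On $\{u>0,G>0\}$ we have $\dv X=0$ and $b\nabla u=(p-1)X$. The two terms containing $X\cdot\nabla\psi$ therefore cancel, and
\[
\dv Z_t=k''(u)\psi G^p-\frac{k(u)}{p-1}L\psi\ge-\frac{k(u)}{p-1}L\psi .
\]
Let $0\le\phi\in C_0^\infty(B_0)$. Multiplying by $\phi\chi_j(v)$ and integrating by parts, we get
\[
-\int\chi_j(v)\,Z_t\cdot\nabla\phi-\int\phi\,\chi_j'(v)\,Z_t\cdot\nabla v\ \ge\ \frac1{p-1}\int\phi\,\chi_j(v)\,k(u)(-L\psi).
\]
Now $|Z_t\cdot\nabla v|\le c\,(G^{p-2}|D^2u|+uG^{p-4}|D^2u|^2)$, and $Z_t=0$ where $u\le t$. By Lemma \ref{L4}, $\phi\,Z_t\cdot\nabla v$ is integrable. Since $\chi_j'(v)\to0$ pointwise and boundedly, the second integral on the left tends to $0$ as $j\to\infty$.

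Next let $t\to0$. Then $Z_t\to Z$ in $L^1_{loc}$, by \eqref{ZL1} and dominated convergence. From \eqref{sup} and Fatou's lemma,
\[
-\int Z\cdot\nabla\phi\ge c^{-1}\int\phi\,u\,\psi\,\tau\,G^{p-4}|D^2u|^2 .
\]
Thus $\nu_g$ is a positive measure and \eqref{low} holds.

Finally let $\phi\in C_0^\infty(B(x,r))$ equal $1$ on $B(x,r/2)$, with $0\le\phi\le1$ and $|\nabla\phi|\le c/r$. Part (a) follows from $\int\phi\,d\nu_g=-\int Z\cdot\nabla\phi$, \eqref{ZL1} and \eqref{cmp}. For (b), the second estimate in \eqref{ZL1} and \eqref{cmp} give
\[
\Big|\int\phi\,d\nu_g-\int\phi\,d\mu\Big|\le c\,g^{-1}r^{n-1}S^p\le c^2\,\frac{\theta(x,8r)^{1/(p-1)}}{g}\,\mu(B(x,8r)).
\]
By \eqref{dbl}, $\int\phi\,d\mu\ge16^{-n-1}\mu(B(x,8r))$. So (b) holds if $c_*$ is large.
\end{proof}

\subsection{Proof of Theorem \ref{T2}}

The set of $x$ with $\mu(B(x,r))=O(r^{n+1})$ as $r\to0$ is $\mu$ null, because $H^{n+1}(\R^n)=0$. Let $x\in\Ga$ lie outside this set. We claim:
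\begin{equation}\label{sel}
\text{if }\bar B(x,t)\subset B_0,\text{ there is }r\le t/8\text{ satisfying \eqref{dbl} and }\theta(x,8r)\le\theta(x,t).
\end{equation}
Indeed, put $t_j=16^{-j}t$. By the choice of $x$ there is a first $j\ge0$ with $\mu(B(x,t_j))\le16^{n+1}\mu(B(x,t_{j+1}))$. For $i<j$ we have $\theta(x,t_{i+1})\le\theta(x,t_i)$. Take $8r=t_j$.

Given $\gamma$ as in the theorem, take $\beta=(p-1)\gamma$. Let $E$ be the set to be estimated, and put $\theta_0=\theta(x_0,32R)$ and $g=c_*(\ep\theta_0)^{1/(p-1)}$. By \eqref{sel} and Proposition \ref{P}(b), $\mu$ almost every $x\in E$ has a radius $r\le R/8$ with
\[
\mu(B(x,8r))\le c\,\nu_g(B(x,r)).
\]
Choose disjoint balls $B(x_i,r_i)$ of this kind such that the balls $B(x_i,5r_i)$ cover almost all of $E$. By Proposition \ref{P}(a),
\[
\mu(E)\le c\,\nu_g(B(x_0,2R))\le c^2g^\beta\theta_0^{1-\gamma}R^{n-1}\le c^3\ep^\gamma\mu(B(x_0,32R)).\qquad\square
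\]

\subsection{Proof of Theorem \ref{T1} and Corollary \ref{C1}}

Let $\theta_*(x)=\liminf_{r\to0}\theta(x,r)$. By Theorem \ref{T2}, $\theta_*>0$ holds $\mu$ almost everywhere. By Besicovitch's differentiation theorem \cite[Chapter 2]{Mat}, for $\mu$ almost every $x$ and every rational $g>0$ there is $h_g\in[0,\infty)$ with
\begin{equation}\label{diff}
\lim_{r\to0}\frac{|\nu_g-h_g\mu|(B(x,r))}{\mu(B(x,r))}=0 .
\end{equation}
Fix $x\in\Ga$ with these properties. If $\theta_*(x)=\infty$, then the limit $\theta(x)$ exists and is infinite. Assume therefore that $0<\theta_*(x)<\infty$.

\medskip\noindent\emph{Step 1: $\theta(x,r)$ is bounded as $r\to0$.}
By \eqref{sel} there are arbitrarily small $r$ satisfying \eqref{dbl} and $\theta(x,8r)\le\theta_*(x)+1$. Proposition \ref{P}(b) shows that $h_g>0$ for a large rational $g$. For this $g$ and all small $s$ we have $\nu_g(B(x,s))\ge\frac12h_g\,\mu(B(x,s))$. So Proposition \ref{P}(a) gives
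\[
\theta(x,s)\le C\,\theta(x,16s)^{1-\gamma},\qquad 0<s\le s_0,
\]
with $C$ independent of $s$. Choose $K$ which bounds $\theta(x,\cdot)$ on $[s_0,16s_0]$ and satisfies $CK^{1-\gamma}\le K$. By induction, $\theta(x,s)\le K$ for all $s\le s_0$.

\medskip\noindent\emph{Step 2: the form of the blow-ups.}
Put $u_r(y)=u(x+ry)/r$. By Step 1, \eqref{cmp} and Lemma \ref{L2}, every sequence of radii tending to $0$ has a subsequence along which $u_r\to U$, with $U$ admissible in $\R^n$. Call such a $U$ a \emph{blow-up}. We have $U(0)=0$. Since $\theta_*(x)>0$, the origin lies on $\partial\{U>0\}$.

Let $\mu^r$, $Z^r$ and $\nu_g^r$ be the objects associated with $u_r$. Then $\mu^r(E)=r^{1-n}\mu(x+rE)$ and $\nu^r_g(E)=r^{1-n}\nu_g(x+rE)$. By \eqref{diff} and Step 1, for every $R$,
\begin{equation}\label{tv}
|\nu_g^r-h_g\mu^r|(B(0,R))\to0\quad\text{as }r\to0 .
\end{equation}
The measure $\mu^r$ vanishes on $\{u_r>0\}$. Hence \eqref{low} and \eqref{tv} give
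\begin{equation}\label{van}
\int_{B(0,R)}u\,\psi\,\tau\,G^{p-4}|D^2u|^2\to0 ,
\end{equation}
where the integrand is computed for $u_r$.

By Lemma \ref{L2}, $D^2U=0$ on $\{U>0,\nabla U\ne0\}$. By Lemma \ref{L3}, the components of $\{U>0\}$ are half-spaces. They are disjoint, so there are at most two, with parallel boundaries. Thus
\[
U(y)=a_1(y\cdot e)^++a_2(y\cdot e+\ell)^-,\qquad |e|=1,\quad a_1>0,\quad a_2\ge0,\quad \ell\ge0 .
\]
The measure of $U$ is $\mu_U=a_1^{p-1}H_1+a_2^{p-1}H_2$, where $H_1$ and $H_2$ are area measure on $\{y\cdot e=0\}$ and $\{y\cdot e=-\ell\}$.

\medskip\noindent\emph{Step 3: the slopes.}
By \eqref{Zb}, for $u_r$ we have
\[
\int_{B(0,R)}|Z-\psi X|\le c\Big(\int_{B(0,R)}u\,\psi\,\tau\,G^{p-4}|D^2u|^2\Big)^{1/2}\Big(\int_{B(0,R)}uG^{p-2}\Big)^{1/2},
\]
which tends to $0$ by \eqref{van} and \eqref{cac}. With Lemma \ref{L2}, this shows that $Z^r\to F_g(|\nabla U|)|\nabla U|^{p-2}\nabla U$ in $L^1_{loc}$ along the subsequence. Take divergences and use \eqref{tv}:
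\begin{equation}\label{slope}
F_g(a_1)a_1^{p-1}H_1+F_g(a_2)a_2^{p-1}H_2=h_g\big(a_1^{p-1}H_1+a_2^{p-1}H_2\big).
\end{equation}
Since $F_g$ is strictly decreasing, $a_1=a_2$ whenever $a_2>0$ and $\ell>0$. In every case \eqref{slope} shows that the probability measure
\[
P=\frac{a_1^{p-1}\delta_{a_1}+a_2^{p-1}\delta_{a_2}}{a_1^{p-1}+a_2^{p-1}}
\]
satisfies $\int F_g\,dP=h_g$ for all rational $g>0$. For large $g$ we have $F_g(t)=\sum_k\binom{-\beta/2}{k}(t/g)^{2k}$, and no coefficient vanishes. So the numbers $h_g$ determine all even moments of $P$. Consequently $P$ is the same for all blow-ups at $x$.

If $P$ has two atoms, then every blow-up has $\ell=0$ and the same unordered pair of slopes.

Suppose instead that $P=\delta_a$. Then every blow-up has the form $a(y\cdot e)^++a(y\cdot e+\ell)^-$ with $0\le\ell\le\infty$, where $\ell=\infty$ means that the second term is absent. Put
\[
A(r)=\max_{|y|=1}\min\{u_r(y),u_r(-y)\}.
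\]
If $u_{r_i}\to U$, then $A(sr_i)\to A_U(s)=a(1-\ell/s)^+$ locally uniformly for $s>0$. Let $0<\lambda<a$. If $A_U(1)\le\lambda$, then $A_U(1/2)\le(2\lambda-a)^+<\lambda$. By compactness there is $r_\lambda>0$ such that
\[
r<r_\lambda\ \text{ and }\ A(r)\le\lambda\quad\Longrightarrow\quad A(r/2)\le\lambda .
\]
Suppose that $A(r)\le\lambda$ for some $\lambda\in(0,a)$ and some $r<r_\lambda$. Then $A(2^{-j}r)\le\lambda$ for all $j\ge0$. Each blow-up therefore has $A_U(s)\le\lambda$ for arbitrarily large $s$, which forces $\ell=\infty$. If there are no such $\lambda$ and $r$, then $\liminf_{r\to0}A(r)\ge a$, and each blow-up has $\ell=0$.

\medskip\noindent\emph{Step 4: conclusion.}
We have shown that there are $a_1\ge a_2\ge0$, depending only on $x$, such that every blow-up equals $a_1(y\cdot e)^++a_2(y\cdot e)^-$ for some unit vector $e$. Since $\mu_U(\partial B(0,1))=0$, weak convergence gives
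\[
\lim_{r\to0}\theta(x,r)=\omega\,(a_1^{p-1}+a_2^{p-1}).
\]
This proves the first assertion of Theorem \ref{T1}.

Let $\mathcal R$ be the set where $\theta$ exists and lies in $(0,\infty)$. On $\mathcal R$ the measures $\mu$ and $H^{n-1}$ have the same null sets \cite[Theorem 6.9]{Mat}. Preiss's theorem \cite{Pre} states that a Radon measure with positive and finite $(n-1)$-density almost everywhere is rectifiable. It applies to $\mu|_{\mathcal R}$, by the density theorem. Hence $\mathcal R$ is rectifiable, $\mu|_{\mathcal R}=\omega^{-1}\theta H^{n-1}|_{\mathcal R}$, and $\mu$ has a unique tangent plane at almost every point of $\mathcal R$.

At such a point $e$ is determined up to sign, so there are at most two blow-ups. The set of blow-ups is connected, because $r\mapsto u_r$ is continuous and precompact. So the blow-up is unique, which is \eqref{exp}. \hfill$\square$

\begin{proof}[Proof of Corollary \ref{C1}]
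(a) Up to a null set, $\Ga$ is a countable union of sets $E\Subset B_0$ such that $\theta(x,r)\ge\delta$ for all $x\in E$ and $r<\delta$, with $\delta=\delta(E)>0$. Small disjoint balls $B(x_i,r_i)$ centered on $E$ satisfy $\sum r_i^{n-1}\le\delta^{-1}\mu(\bigcup B(x_i,r_i))$. Hence $E$ has finite packing measure.

(b) By \cite[Theorem 6.9]{Mat}, the set where $\limsup_{r\to0}\theta(x,r)=\infty$ is $H^{n-1}$ null. It remains to show that $\mathcal R$ and $\mathcal C$ differ by an $H^{n-1}$ null set. By \eqref{exp}, almost every point of $\mathcal R$ is a cone point.

Conversely, taking unions of cones with a common axis and aperture, we can cover $\mathcal C$ by the boundaries of countably many bounded Lipschitz domains $D\subset O\cap B_0$. Let $w$ be the $p$-capacitary potential in $D$ of a closed ball $K\subset D$. By comparison, $u\ge(\min_Ku)\,w$ in $D$. Lewis and Nystr\"om \cite{LN} proved that $\nabla w$ has a nonzero nontangential limit at $H^{n-1}$ almost every point of $\partial D$. At such a point $x\in\Ga$, the interior gradient estimate for $w$ gives $\liminf_{r\to0}S(x,r)>0$, and so $\theta_*(x)>0$ by \eqref{cmp}.

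A $\mu$ null subset of $\{\theta_*>0\}$ is $H^{n-1}$ null. So Theorem \ref{T1} shows that $H^{n-1}$ almost every cone point lies in $\mathcal R$.
\end{proof}

\subsection{Proof of Theorem \ref{T3}}

Take $\beta=\beta_0/2$, and define
\[
d\mathcal E=uG^{p-4-\beta}|D^2u|^2\,dy,\qquad d(y)=\operatorname{dist}(y,\Ga).
\]
Since $g^{-\beta}\psi\tau\to G^{-\beta}$ as $g\to0$, Proposition \ref{P} and Fatou's lemma give
\begin{equation}\label{car}
\mathcal E(B(x,r/2))\le c\,S(x,4r)^q\,r^{n-1},\qquad x\in\Ga,\quad \bar B(x,8r)\subset B_0 .
\end{equation}
Non-flatness provides a reverse inequality.

\begin{lemma}\label{L5}
Under the hypothesis of Theorem \ref{T3}, for each $A\ge1$ there is $\delta=\delta(p,n,\eta,A)>0$ with the following property. If $x\in\Ga$, $\bar B(x,8r)\subset B_0$ and $S(x,8r)\le A\,S(x,r)$, then
\[
\mathcal E\big(B(x,2r)\cap\{d\ge\delta r\}\big)\ge\delta\,S(x,r)^q\,r^{n-1}.
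\]
\end{lemma}

\begin{proof}
Otherwise there are counterexamples $u_j,O_j$ with $\delta=1/j$. After scaling we may take $x=0$, $r=1$ and $S(0,1)=1$. Let $U$ be a limit as in Lemma \ref{L2}. Then $U(0)=0$, $\max_{\bar B(0,1)}U=1$, and $D^2U=0$ on $B(0,2)\cap\{U>0,\nabla U\ne0\}$. By Lemma \ref{L3} there is an open half-space $H$ such that $U>0$ on $H\cap B(0,2)$, $U=0$ on $\partial H\cap B(0,2)$, and $\partial H$ contains a point $y_0\in\bar B(0,1)$.

Each compact subset of $H\cap B(0,2)$ lies in $O_j$ for large $j$. Also $\operatorname{dist}(y,\partial O_j)\to0$ locally uniformly for $y\in\partial H\cap B(0,2)$. For if a fixed ball about such a $y$ missed $\partial O_j$ for infinitely many $j$, it would lie in $O_j$, and Harnack's inequality would give $U=0$ near $y$.

Choose $x_j\in\partial O_j$ with $x_j\to y_0$. For large $j$, $O_j$ is $\eta$-flat in $B(x_j,1/2)$. This is a contradiction.
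\end{proof}

The theorem is local, so we may assume that $0\in\Ga$ and $\bar B(0,200)\subset B_0$, and consider $\mu$ on $B(0,1)$. Constants $C$ may now depend on $\eta$. Let $r_k=2^{-k}$, let $N_k$ be a maximal $r_k$-separated subset of $\Ga\cap B(0,1+r_k)$, and put
\[
T_k=r_k^{n-1}\sum_{x\in N_k}S(x,2r_k)^q .
\]
If $x\in\Ga\cap B(0,1+r_k)$, then $B(x,r_k)\subset B(x',2r_k)$ for some $x'\in N_k$. Hence
\begin{equation}\label{net}
r_k^{n-1}\sum_{x\in N}S(x,r_k)^q\le c\,T_k\quad\text{for each $(r_k/64)$-separated }N\subset\Ga\cap B(0,1+r_k).
\end{equation}

Let $k\ge6$. By \eqref{net}, the points $x\in N_k$ with $S(x,16r_k)>A\,S(x,2r_k)$ contribute at most $cA^{-q}T_{k-4}$ to $T_k$. Fix $A$ so that $cA^{-q}\le1/2$, and apply Lemma \ref{L5} with $r=2r_k$ to the other points. This gives
\begin{equation}\label{rec}
T_k\le\tfrac12T_{k-4}+C\,\mathcal E(\Lambda_k),\qquad \Lambda_k=\{y:\ |y|<1+5r_k,\ \delta r_k\le d(y)<4r_k\}.
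\end{equation}
The sets $\Lambda_i$, $i\ge k$, have overlap at most $C$. They are covered by the balls $B(x,8r_k)$, where $x$ runs through a maximal $r_k$-separated subset of $\Ga\cap B(0,1+9r_k)$. By \eqref{car} and \eqref{net},
\[
\sum_{i\ge k}\mathcal E(\Lambda_i)\le C\,T_{k-6}.
\]
Now sum \eqref{rec} over $k\le i\le K$, absorb the terms $\frac12T_i$ with $i\ge k$, and let $K\to\infty$. We obtain
\[
\sum_{i\ge k}T_i\le C\,(T_{k-6}+\dots+T_{k-1}).
\]
Thus the tails of $\sum T_i$ shrink by the factor $C/(1+C)$ every six steps. Hence $T_k=O(2^{-\kappa k})$ for some $\kappa=\kappa(p,n,\eta)>0$.

Put $\sigma=\kappa/(2\gamma)$ and $E_k=\{x\in\Ga\cap B(0,1):\theta(x,r_k)<r_k^{-\sigma}\}$. Let $N$ be a maximal $r_k$-separated subset of $E_k$. By \eqref{cmp} and \eqref{net},
\[
\mu(E_k)\le r_k^{n-1}\sum_{x\in N}\theta(x,r_k)\le r_k^{-\sigma\gamma}\,r_k^{n-1}\sum_{x\in N}\theta(x,r_k)^{1-\gamma}\le c\,2^{\kappa k/2}\,T_{k-1}.
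\]
This is summable in $k$. By the Borel--Cantelli lemma, $\liminf_{r\to0}\mu(B(x,r))/r^{n-1-\sigma}>0$ for $\mu$ almost every $x\in B(0,1)$. The argument for Corollary \ref{C1}(a) now gives $\pd\mu\le n-1-\sigma$. \hfill$\square$

\subsection{Proof of Theorem \ref{T4}}\label{S35}

Now let $1<p\le n$, and put
\[
J(\rho,s)=\int_\rho^s t^{\frac{p-n}{p-1}}\,\frac{dt}{t}.
\]
For fixed $s$ we have $J(\rho,s)\to\infty$ as $\rho\to0$. We construct a Cantor set whose $k$th generation consists of closed balls of radius $\rho_k$, each assigned the mass $m_k$.

Generation $0$ is $\bar B(0,1/2)$, with $m_0=1$. Given generation $k-1$, choose a small $s_k\ll\rho_{k-1}$. In each ball $\bar B(y,\rho_{k-1})$ of that generation, take as new centers the points of $y+s_k\mathbb Z^n$ within $\rho_{k-1}/2$ of $y$, and divide the mass equally among them. Then $m_k$ is comparable to $m_{k-1}(s_k/\rho_{k-1})^n$. Define $\rho_k$ by
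\begin{equation}\label{rho}
m_k^{1/(p-1)}J(\rho_k,s_k)=2^{-k}.
\end{equation}
As $s_k\to0$ we have $m_k=O(s_k^n)$, and so $m_k^{1/(p-1)}J(s_k/8,s_k)\to0$. We may therefore choose $s_k$ so small that
\begin{equation}\label{sk}
\rho_k<s_k/8,\qquad 2^{k(p-1)}m_k\le s_k^{\,n-1/k}.
\end{equation}
Let $K$ be the limit set and $m$ the resulting probability measure on $K$.

Let $x\in K$. For $\rho_k<t<s_k$ we have $m(B(x,t))\le c\,m_k$. For $s_k\le t\le\rho_{k-1}$ we have $m(B(x,t))\le c\,m_{k-1}(t/\rho_{k-1})^n$. Also \eqref{rho} gives $(m_k\rho_k^{p-n})^{1/(p-1)}\le c\,2^{-k}$ for $k\ge1$. Therefore
\[
\int_0^{1/2}\Big(\frac{m(B(x,t))}{t^{n-p}}\Big)^{1/(p-1)}\frac{dt}{t}\le c\sum_{k\ge0}2^{-k}.
\]
A compact set which carries a nonzero measure with bounded Wolff potential has positive $p$-capacity \cite[Section 4.5]{AH}. So $K$ has positive $p$-capacity.

Let $O=B(0,2)\setminus K$, which is connected, and let $1-u$ be the $p$-capacitary potential of $K$ in $B(0,2)$. Take $B_0=B(z,5/4)$ with $z\in K$. Then $0<u\le1$ in $O$ and $\Ga=K$. Moreover $\mu\neq0$, since $\mu$ is the capacitary measure of $K$.

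Let $\bar B(y,\rho_k)$ be a ball of generation $k$, and let $\phi$ be its radial capacitary function in $B(y,s_k/2)$. By \eqref{mu}, Caccioppoli's inequality, \eqref{rho} and \eqref{sk},
\[
\mu(\bar B(y,\rho_k))\le\int\phi^p\,d\mu\le c\int|\nabla\phi|^p\le c^2J(\rho_k,s_k)^{1-p}=c^2\,2^{k(p-1)}m_k\le c^2s_k^{\,n-1/k}.
\]
For $x\in K$, the ball $B(x,s_k/2)$ meets only one ball of generation $k$. Hence
\[
\limsup_{r\to0}\frac{\log\mu(B(x,r))}{\log r}\ge n\qquad\text{for every }x\in K .
\]
It follows that each Borel set of positive $\mu$ measure has packing dimension $n$ \cite[Proposition 2.3]{Fal}. \hfill$\square$

\section{Closing Remarks}\label{S4}

Two conjectures about Hausdorff dimension are made in \cite{ALV}. The first is that fatness is unnecessary for $\sigma$-finiteness when $p=n$. The second is that the bound $n-1$ persists for some $p<n$. We have not proved either one here. Theorem \ref{T4} shows that the packing versions of both are false, so a proof of either has to select its scales.

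The set in Theorem \ref{T4} is far from uniformly fat. If $p=n=2$, fatness does not restore Theorem \ref{T1}, as the von Koch curve shows. Does it do so when $p=n\ge3$? In that case the form $Lv$ vanishes only where the level surfaces are umbilic and $|\nabla u|$ has no tangential derivative. This suggests an averaged substitute for \eqref{key}.

We also do not know the best exponent $\gamma$ in Theorem \ref{T2}. Equality in $Lv\ge\beta_0Q$ holds for the radial solution $|x|^{(p-n)/(p-1)}$, so a larger exponent cannot come from this pointwise inequality.

\begin{thebibliography}{99}\small
\bibitem{AH} D. Adams, L. Hedberg, \emph{Function Spaces and Potential Theory}, Springer, 1996.
\bibitem{ALV} M. Akman, J. Lewis, A. Vogel, Hausdorff dimension and $\sigma$ finiteness of $p$-harmonic measures in space when $p\ge n$, Nonlinear Anal. 129 (2015).
\bibitem{ALV17} M. Akman, J. Lewis, A. Vogel, $\sigma$-finiteness of elliptic measures for quasilinear elliptic PDE in space, Adv. Math. 309 (2017).
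\bibitem{AHM} J. Azzam, S. Hofmann, J. M. Martell, S. Mayboroda, M. Mourgoglou, X. Tolsa, A. Volberg, Rectifiability of harmonic measure, Geom. Funct. Anal. 26 (2016).
\bibitem{BJ} M. Badger, R. Jain, Universal dimension drop for harmonic measure, arXiv:2612.15393.
\bibitem{BL} B. Bennewitz, J. Lewis, On the dimension of $p$-harmonic measure, Ann. Acad. Sci. Fenn. Math. 30 (2005).
\bibitem{Bou} J. Bourgain, On the Hausdorff dimension of harmonic measure in higher dimension, Invent. Math. 87 (1987).
\bibitem{Fal} K. Falconer, \emph{Techniques in Fractal Geometry}, Wiley, 1997.
\bibitem{GM} J. Garnett, D. Marshall, \emph{Harmonic Measure}, Cambridge Univ. Press, 2005.
\bibitem{Gui} I. Guill\'en-Mola, On the packing-dimension analogue of Bourgain's constant, arXiv:2611.16945.
\bibitem{HKM} J. Heinonen, T. Kilpel\"ainen, O. Martio, \emph{Nonlinear Potential Theory of Degenerate Elliptic Equations}, Dover, 2006.
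\bibitem{HLMN} S. Hofmann, P. Le, J. M. Martell, K. Nystr\"om, The weak-$A_\infty$ property of harmonic and $p$-harmonic measures implies uniform rectifiability, Anal. PDE 10 (2017).
\bibitem{JW} P. Jones, T. Wolff, Hausdorff dimension of harmonic measures in the plane, Acta Math. 161 (1988).
\bibitem{KZ} T. Kilpel\"ainen, X. Zhong, Growth of entire $\mathcal A$-subharmonic functions, Ann. Acad. Sci. Fenn. Math. 28 (2003).
\bibitem{L83} J. Lewis, Regularity of the derivatives of solutions to certain degenerate elliptic equations, Indiana Univ. Math. J. 32 (1983).
\bibitem{L15} J. Lewis, $p$ harmonic measure in simply connected domains revisited, Trans. Amer. Math. Soc. 367 (2015).
\bibitem{LN} J. Lewis, K. Nystr\"om, Regularity and free boundary regularity for the $p$ Laplacian in Lipschitz and $C^1$ domains, Ann. Acad. Sci. Fenn. Math. 33 (2008).
\bibitem{LNP} J. Lewis, K. Nystr\"om, P. Poggi-Corradini, $p$ harmonic measure in simply connected domains, Ann. Inst. Fourier 61 (2011).
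\bibitem{LNV} J. Lewis, K. Nystr\"om, A. Vogel, On the dimension of $p$-harmonic measure in space, J. Eur. Math. Soc. 15 (2013).
\bibitem{LV} J. Lewis, A. Vogel, Uniqueness in a free boundary problem, Comm. Partial Differential Equations 31 (2006).
\bibitem{Mak} N. Makarov, On the distortion of boundary sets under conformal mappings, Proc. London Math. Soc. 51 (1985).
\bibitem{Mat} P. Mattila, \emph{Geometry of Sets and Measures in Euclidean Spaces}, Cambridge Univ. Press, 1995.
\bibitem{Pre} D. Preiss, Geometry of measures in $\R^n$: distribution, rectifiability, and densities, Ann. of Math. 125 (1987).
\bibitem{Sar} S. Sarsa, Note on an elementary inequality and its application to the regularity of $p$-harmonic functions, Ann. Fenn. Math. 47 (2022).
\bibitem{Tol} P. Tolksdorf, Regularity for a more general class of quasilinear elliptic equations, J. Differential Equations 51 (1984).
\bibitem{W93} T. Wolff, Plane harmonic measures live on sets of $\sigma$-finite length, Ark. Mat. 31 (1993).
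\bibitem{W95} T. Wolff, Counterexamples with harmonic gradients in $\R^3$, in \emph{Essays on Fourier Analysis in Honor of Elias M. Stein}, Princeton Univ. Press, 1995.
\end{thebibliography}
\end{document}
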